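\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\cR}{\mathcal R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of strict Kantorovich contractions]
{A short proof of strict Kantorovich contractions for Markov chains and Euler schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Majka and Wang showed that a Markov coupling which is dissipative at
large distances, fluctuates enough at small ones and has bounded upward jumps
contracts an explicit function of the distance comparable to $r\vee r^p$. We
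give a short proof for the same function, with weaker restrictions on its
parameters and an explicit rate. The function is a concave function plus a
power. At large distances the first summand is controlled by Jensen's
inequality and the second by a chord. We also derive their theorems for the
total variation and the $L^1$-Wasserstein distance, and treat the applications
to Euler schemes.
\end{abstract}
\maketitle

\section{Introduction}

Consider a Markov kernel $P$ on a separable metric space $(S,d)$, together with
a Markov coupling $((X,Y),\Pp_{x,y})$ of $P(x,\cdot)$ and $P(y,\cdot)$. Let
$\rho\ge0$ be a symmetric function on $S\times S$ which vanishes exactly on the
diagonal. We say that $\rho$ is \emph{contracted with rate} $c_*>0$ if
\begin{equation}\label{contr}
\Ee_{x,y}[\rho(X,Y)]\le(1-c_*)\rho(x,y),\qquad x,y\in S.
\end{equation}
Integrating \eqref{contr} against a coupling of two initial laws shows that $P$
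contracts the Kantorovich distance with cost $\rho$. For $\rho=d$ this is
Dobrushin's condition \cite{D70}, or positive Ricci curvature in the sense of
Ollivier \cite{O09}. When the dynamics is dissipative only at large distances,
one can often still contract a concave function of $d$; see \cite{E16} for
diffusions and \cite{EM19} for Markov chains. Bounds in $L^p$-Wasserstein
distances call for a function that grows like $d^p$. Such functions were used
in \cite{LW16} for diffusions, and in \cite{MMS20} for Gaussian Euler schemes
with $p=2$.

Huang, Majka and Wang \cite{HMW} proved four general theorems of the form
\eqref{contr}. (We quote that paper by its arXiv version of September 2021.)
Three of them are analogues of results in \cite{EM19}. The fourth,
\cite[Theorem 2.7]{HMW}, is the one that goes beyond \cite{EM19}, and it is our
main subject. Write $r=d(x,y)$ and $R=d(X,Y)$. The theorem assumes that
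$R\le r+l$, and contracts a concave--convex function $f_4(r)$ comparable to
$r\vee r^p$. Its proof in \cite{HMW} distinguishes four ranges of $r$. In two of
them it splits the expectation according to the position of $R$, compares values
of $f_4'$, and relies on four auxiliary inequalities for exponentials and powers.

We never differentiate $f_4$ in its convex range. Instead we write $f_4=G+H$,
where $G$ is concave and increasing and $H$ is a shifted power. If $\Ee R\le r$,
then $\Ee G(R)\le G(r)$ by Jensen's inequality. Since $H(u)/u$ is
non-decreasing,
\begin{equation}\label{chord}
\Ee H(R)\le \frac{H(r+l)}{r+l}\,\Ee R .
\end{equation}
For large $r$, the value $H(r+l)$ is close to $H(r)$, so \eqref{chord} passes the
contraction of the mean on to $H$. For all other $r$, the coupling stays in the
interval where $f_4$ is concave, and the $L^1$ estimate applies as it stands. In
relation to \cite{HMW}, this gives the following.
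\begin{itemize}
\item Theorem \ref{Lp} contains \cite[Theorem 2.7]{HMW} and has an explicit
rate. The restriction $r_1\ge l+1$ of \cite{HMW} is dropped. The concave range
has to be extended only by a length of order $pl/c_0$, in place of
$l\max\{4^p,2e^{cl}\}/c_0$.
\item If the particular function $f_4$ is not required, \eqref{chord} gives a
rate that does not depend on $p$ or $l$ (Proposition \ref{transfer}).
\item For Euler schemes, the integral computations of $\Ee R$ in
\cite[Lemmas 3.7 and 3.13]{HMW} are replaced by the remark that $X-Y$ stays on a
half-line. For the $L^p$ application we use a corrected coupling; see Remark
\ref{repair}.
\end{itemize}

Inequality \eqref{chord} is classical: it is a case of the Edmundson--Madansky
bound \cite{M59}. The distance functions, and the second order estimates for
concave functions in Lemmas \ref{tangent} and \ref{concave}, come from
\cite{HMW}, which builds on \cite{EM19}. Our proofs of the three concave theorems
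condense those of \cite{HMW}, and we claim no new idea for them. Adding a
Lyapunov function to a distance is an idea of Hairer and Mattingly \cite{HM}.
For diffusions, Monmarch\'e \cite{M26} recently used a cost made of a concave
term and a term active only at large distances. Contraction of the
$L^2$-Wasserstein distance itself is a different question, studied for Euler
schemes at high diffusivity in \cite{LMM}.

Section \ref{general} proves the four general theorems. The proof of the main
one consists of Lemma \ref{tangent}, Lemma \ref{concave} and the argument
following Theorem \ref{Lp}. Section \ref{euler} deals with Euler schemes, and the
appendix checks the marginals of the couplings. No result of the cited papers is
used in the proofs.

\section{Contractions for Markov chains on metric spaces}\label{general}

As in \cite{HMW}, we assume that $\Pp_{x,x}(X=Y)=1$, so that \eqref{contr} needs
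to be checked only for $x\ne y$. For such a pair we drop the subscripts $x,y$ and
put $r=d(x,y)$, $R=d(X,Y)$ and
\[
\pi=\Pp(R=0),\qquad \beta=\Ee R-r,\qquad
\alpha_s=\tfrac12\Ee\big[(R-r)^2\I_{\{R<r+s\}}\big]\quad(s\ge0).
\]
We write $\D f=f(r)-\Ee f(R)$ and $\D\rho=\rho(x,y)-\Ee\rho(X,Y)$, so that
\eqref{contr} reads $\D\rho\ge c_*\rho(x,y)$. Our hypotheses are imposed on each
pair $x\neq y$. Those of \cite{HMW} concern the extreme values of
$\pi,\beta,\alpha_s$ over the pairs at distance $r$, and imply ours with the same
constants. Each set of hypotheses below makes $\beta$ finite.

\begin{lemma}\label{tangent}
Let $I\subset[0,\infty)$ be an interval containing $r$ and, almost surely, $R$.
If $f\in C^1(I)$ is concave, then $\D f\ge-f'(r)\beta$. If moreover
$[0,r+s]\subset I$ and $f''\le-q\le0$ on $(0,r+s)$, then
$\D f\ge q\alpha_s-f'(r)\beta$.
\end{lemma}

\begin{proof}
With $q=0$ in the first case, concavity and Taylor's formula give
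\[
f(u)\le f(r)+f'(r)(u-r)-\tfrac q2(u-r)^2\I_{\{u<r+s\}},\qquad u\in I.
\]
Put $u=R$ and take expectations.
\end{proof}

\subsection{Total variation}
The results of this subsection are not needed for the main theorem.

\medskip\noindent{\bf Assumption (A).} {\it For some $0<r_0\le r_1$ and
$\pi_*,\alpha_*,c_0>0$:
\begin{itemize}
\item[\rm(a1)] $\pi\ge\pi_*$ if $r\le r_0$;
\item[\rm(a2)] $\alpha_0\ge\alpha_*$ if $r_0<r\le r_1$, and
$\sup_{r\le r_1}\beta<\infty$;
\item[\rm(a3)] $\beta\le-c_0r$ if $r>r_1$.
\end{itemize}}

For $a,c>0$, let $\varphi(u)=a\I_{\{u>0\}}+1-e^{-cu}$. Lemma \ref{tangent},
applied to $1-e^{-cu}$ with $s=0$ and $q=c^2e^{-cr}$, gives
\begin{equation}\label{phi}
\D\varphi\ge a\pi+c^2e^{-cr}\alpha_0-ce^{-cr}\beta .
\end{equation}

\begin{theorem}[{\cite[Theorem 2.1]{HMW}}]\label{TV}
Assume {\bf(A)}. Let $a,c>0$ and $\delta=ce^{-cr_1}$ satisfy
$c\alpha_0\ge4\beta_+$ for $r_0<r\le r_1$, and $a\pi\ge2(c+\delta)\beta_+$ for
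$r\le r_0$. Then $\rho=\varphi(d)+\delta d$ is contracted with rate
\[
c_*=\min\Big\{\frac{a\pi_*}{2(a+1+\delta r_0)},\
\frac{c\delta\alpha_*}{2(a+1+\delta r_1)},\
\frac{c_0\delta r_1}{a+1+\delta r_1}\Big\}.
\]
\end{theorem}

\begin{proof}
By \eqref{phi}, $\D\rho\ge a\pi+c^2e^{-cr}\alpha_0-(ce^{-cr}+\delta)\beta$. The
last term removes at most half of the first if $r\le r_0$, and at most half of
the second if $r_0<r\le r_1$. On $(0,r_0]$, $(r_0,r_1]$ and $(r_1,\infty)$,
therefore, $\D\rho$ is at least $a\pi_*/2$, $c\delta\alpha_*/2$ and $c_0\delta r$
respectively. Divide by $\rho\le a+1+\delta r$.
\end{proof}

Condition (a3) can be replaced by a Lyapunov condition.
\begin{itemize}
\item[(a3$^*$)] {\it There are a measurable $V:S\to[0,\infty)$, $\lambda\in(0,1)$
and $C_0,K_0>0$ such that $PV\le(1-\lambda)V+C_0$, and $U=V(x)+V(y)$ satisfies
$\beta\le K_0U$ and $\lambda U\ge4C_0$ whenever $r>r_1$.}
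\end{itemize}
In \cite{HMW}, the radius $r_1$ is defined precisely so that the last two
inequalities hold.

\begin{theorem}[{\cite[Theorem 2.3]{HMW}}]\label{WTV}
Assume {\rm(a1)}, {\rm(a2)} and {\rm(a3$^*$)}. Put
$B=16K_0C_0/(\lambda\alpha_*)$, and let $c\ge B+1$ satisfy
$c\alpha_0\ge2\beta_+$ for $r_0<r\le r_1$. Let
\[
\epsilon=\frac{c^2e^{-cr_1}\alpha_*}{8C_0},\qquad
a\ge\frac2{\pi_*}\Big(c\sup_{r\le r_0}\beta_++2\epsilon C_0\Big).
\]
Then $\rho=\varphi(d)+\epsilon U\I_{\{d>0\}}$ is contracted with rate
\[
c_*=\min\Big\{\frac{a\pi_*}{2(a+1)},\ \frac{2\epsilon C_0}{a+1},\
\frac{2\epsilon C_0\lambda(1-B/c)}{4\epsilon C_0+\lambda(a+1)}\Big\}.
\]
\end{theorem}

\begin{proof}
We have $\D\rho\ge\D\varphi+\epsilon(\lambda U-2C_0)$, and
$K_0ce^{-cr_1}=\epsilon\lambda B/(2c)$. By \eqref{phi}, on the same three ranges
$\D\rho$ is at least
\[
\tfrac12a\pi_*+\epsilon\lambda U,\qquad 2\epsilon C_0+\epsilon\lambda U,\qquad
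\tfrac12\epsilon\lambda(1-B/c)U
\]
respectively. Divide by $\rho\le a+1+\epsilon U$, noting that $c_*\le\lambda$ and
that $U\ge4C_0/\lambda$ on the third range.
\end{proof}

\subsection{Wasserstein distances}
We now make no assumption on $\pi$.

\medskip\noindent{\bf Assumption (B).} {\it For some
$\Psi\in C([0,\infty))\cap C^2((0,\infty))$ with $\Psi(0)=0$, $\Psi'>0$ and
$\Psi''\le0$, and some $l_0,r_1,\alpha_*,c_0>0$ and $c\ge1$:
\begin{itemize}
\item[\rm(b1)] $\alpha_{l_0}\ge\alpha_*r$ if $r\le r_1$;
\item[\rm(b2)] $c\Psi(l_0)\le\log2$, and
$2\beta_+\le(c-1)\Psi'(r+l_0)\alpha_{l_0}$ if $r\le r_1$;
\item[\rm(b3)] $\beta\le-c_0r$ if $r>r_1$.
\end{itemize}}

Assumption (B) of \cite{HMW} implies this one, with the constant $c$ used there.
Set
\[
r_2=r_1+l_0,\qquad \Phi(u)=\int_0^ue^{-c\Psi(s)}\,ds,\qquad
\sigma=\Phi'(r_2),\qquad c_1=\alpha_*\sigma\Psi'(r_2).
\]

\begin{lemma}\label{concave}
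Assume {\bf(B)}. Let $I\subset[0,\infty)$ be an interval containing $[0,r_2]$,
$r$ and, almost surely, $R$. Let $f\in C^1(I)$ be concave, with $f=\Phi$ on
$[0,r_2]$ and $f'\ge\tau>0$ on $I$. Then $\D f\ge\min\{c_1,c_0\tau\}f(r)$.
\end{lemma}

\begin{proof}
Note that $f(r)\le r$. If $r>r_1$, Lemma \ref{tangent} and (b3) give
$\D f\ge c_0\tau r$. Let $r\le r_1$ and $t=r+l_0$. The function
$-\Phi''=c\Psi'e^{-c\Psi}$ is non-increasing, so Lemma \ref{tangent} applies with
$s=l_0$ and $q=-\Phi''(t)$. Since $\Psi(t)\le\Psi(r)+\Psi(l_0)$, condition (b2)
gives $f'(r)\le2e^{-c\Psi(t)}$, and then
\[
\D f\ge e^{-c\Psi(t)}\big(c\Psi'(t)\alpha_{l_0}-2\beta_+\big)
\ge e^{-c\Psi(t)}\Psi'(t)\alpha_{l_0}\ge c_1r.\qedhere
\]
\end{proof}

Let $f_3$ be the $C^1$ function that equals $\Phi$ on $[0,r_2]$ and has derivative
$\frac\sigma2\big(1+e^{-2c\Psi'(r_2)(u-r_2)}\big)$ at $u>r_2$. It is concave, and
$u\sigma/2\le f_3(u)\le u$.

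\begin{theorem}[{\cite[Theorem 2.5]{HMW}}]\label{L1}
Under {\bf(B)}, $f_3(d)$ is contracted with rate $\min\{c_1,c_0\sigma/2\}$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{concave} with $I=[0,\infty)$ and $\tau=\sigma/2$.
\end{proof}

We come to the main theorem. Given $l>0$, $p\ge2$ and
\begin{equation}\label{T}
T\ge l+2pl/c_0,
\end{equation}
define $f_4=G+H$, where
\[
G(u)=\Phi(u\wedge r_2)+\frac\sigma c\big(1-e^{-c(u-r_2)_+}\big),\qquad
H(u)=\frac{c\sigma e^{-cT}}{p(p-1)T^{p-2}}\,(u-r_2)_+^p .
\]
The function $f_4$ is comparable to $u\vee u^p$, so it dominates a multiple of
$u^q$ for each $q\in[1,p]$. For $T=kr_2$ it is exactly the function $f_4$ of
\cite{HMW}. The conditions imposed there include $r_1\ge l+1$ and
$k\ge1+4^pl/(c_0r_2)$, and these two imply \eqref{T}.

\begin{theorem}\label{Lp}
Assume {\bf(B)}, and that $R\le r+l$ almost surely for all $x,y$. Put
$r_3=r_2+T-l$. Then $f_4(d)$ is contracted with rate
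\[
c_*=\min\Big\{c_1,\ c_0\sigma e^{-cT},\ \frac{c_0H(r_3)}{2(r_3+H(r_3))}\Big\}.
\]
\end{theorem}

\begin{proof}
The functions $G$ and $H$ are $C^1$ and non-decreasing, $G$ is concave with
$G(u)\le u$, and $H(u)/u$ is non-decreasing.

(1) Let $r\le r_3$. Then $r$ and $R$ lie in $I=[0,r_2+T]$. On this interval
$f_4'\ge G'\ge\sigma e^{-cT}$, and $f_4$ is concave because
\[
f_4''(r_2+t)=c\sigma\big(e^{-cT}(t/T)^{p-2}-e^{-ct}\big)\le0,\qquad 0<t\le T.
\]
Lemma \ref{concave} gives $\D f_4\ge c_*f_4(r)$.

(2) Let $r>r_3$. By (b3), $\Ee R\le(1-c_0)r$. In particular $c_0\le1$, and
$\D G\ge0$ by Jensen's inequality. Since $r+l-r_2>T$, Bernoulli's inequality and
\eqref{T} give
\[
\frac{H(r)}{H(r+l)}\ge\Big(1-\frac lT\Big)^p\ge1-\frac{c_0}2 .
\]
Together with $H(R)\le R\,H(r+l)/(r+l)$ and $1-c_0\le(1-c_0/2)^2$, this yields
\[
\Ee H(R)\le(1-c_0)H(r+l)\le(1-c_0/2)H(r).
\]
Thus $\D f_4\ge c_0H(r)/2$. Finally,
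$f_4(r)\le r+H(r)\le\big(1+r_3/H(r_3)\big)H(r)$.
\end{proof}

The same chord allows a power to be added to any contracted function that
dominates a multiple of $d$.

\begin{proposition}\label{transfer}
Suppose that {\rm(b3)} holds with $c_0\le1$, that $R\le r+l$ almost surely for
all $x,y$, and that a function $\rho\ge\tau d$, with $\tau>0$, is contracted with
rate $c_*$. For $p\ge1$, put $s=\max\{r_1,2pl/c_0\}$ and
$\epsilon=\frac12c_*\tau(s+l)^{1-p}$. Then $\rho+\epsilon d^p$ is contracted with
rate $\frac12\min\{c_*,c_0\}$.
\end{proposition}

\begin{proof}
We have $\Ee R^p\le(r+l)^{p-1}\Ee R$. If $r>s$, this is at most
$(1-c_0)(r+l)^p\le(1-c_0/2)r^p$, as in step (2) above. If $r\le s$, then
$\tau\Ee R\le\Ee\rho(X,Y)\le\rho(x,y)$ gives
$\epsilon\Ee R^p\le c_*\rho(x,y)/2$. In both cases
\[
\Ee[\rho(X,Y)+\epsilon R^p]\le(1-c_*/2)\rho(x,y)+(1-c_0/2)\epsilon r^p.\qedhere
\]
\end{proof}

With $\rho=f_3(d)$, this contracts a function comparable to $d\vee d^p$ at a rate
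independent of $p$ and $l$. Only the comparison constants depend on them.

\section{Applications to Euler schemes}\label{euler}

Fix $h,g>0$, a map $b:\R^N\to\R^N$ and a probability measure $\mu$ on $\R^N$. We
consider the chain
\[
x\mapsto\hat x+g\xi,\qquad \hat x=x+hb(x),\quad \xi\sim\mu .
\]
For $\alpha$-stable noise, the choice $g=h^{1/\alpha}$ gives the Euler scheme.
The following assumption is in force throughout the section.

\medskip\noindent{\bf Assumption (C).} {\it For some $L,K,\cR>0$, the map $b$ is
$L$-Lipschitz and $\langle x-y,b(x)-b(y)\rangle\le-K|x-y|^2$ whenever
$|x-y|\ge\cR$. The step size satisfies $h<\min\{2K/L^2,1/L\}$.}
\medskip

Put $\hat r=|\hat x-\hat y|$ and $c_0=h(K-hL^2/2)$. For $r\ge\cR$, expanding the
square gives $\hat r^2\le(1-2c_0)r^2$. Hence $0<c_0\le1/2$ and
\begin{equation}\label{drift}
|\hat r-r|\le hLr\quad\text{for all }r,\qquad
\hat r\le(1-c_0)r\quad\text{for }r\ge\cR .
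\end{equation}
Fix $\kappa>0$. For $x\ne y$, let $e=(\hat x-\hat y)/\hat r$ and
$v=g^{-1}(\hat r\wedge\kappa)e$. Our couplings have the form $X=\hat x+g\xi$,
$Y=\hat y+g\eta$ with $\xi,\eta\sim\mu$, and $\eta=\xi$ if $x=y$. On the event
$\{\eta=\xi+v\}$ we have $R=(\hat r-\kappa)_+$.

\subsection{General noise}
Let $\mu_z=\mu\wedge(\delta_z*\mu)$ and $J=\inf_{|z|\le\kappa/g}\mu_z(\R^N)$. The
refined basic coupling \cite{LW19,HMW} is defined as follows: given $\xi$,
\begin{equation}\label{basic}
\eta=\xi\pm v\ \text{ with probability }\
\frac12\frac{d\mu_{\mp v}}{d\mu}(\xi),\qquad \eta=\xi\ \text{ otherwise.}
\end{equation}
Since $\delta_v*\mu_{-v}=\mu_v$, the two shifts have the same probability, which
is at least $J/2$. They give $R=\hat r\mp(\hat r\wedge\kappa)$, so
$\Ee R=\hat r$.

\begin{theorem}\label{eulerTV}
Let $\kappa\ge2hL\cR$. Suppose that a coupling satisfies $\Ee R=\hat r$ and
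$\Pp(\eta=\xi+v)\ge\theta>0$ for all $x\ne y$. Then Theorem \ref{TV} applies with
\[
r_1=\cR,\qquad c=\frac{32hL\cR}{\theta\kappa^2}+1,\qquad
a=\frac{2c(1+e^{-c\cR})hL\kappa}{\theta}+1 .
\]
\end{theorem}

\begin{proof}
By \eqref{drift}, $\beta\le hLr$ and (a3) holds. Take
$r_0=\min\{\cR,\kappa/(1+hL)\}$. If $r\le r_0$, then $\hat r\le\kappa$, so
$\pi\ge\theta$; also $\beta\le hL\kappa$. If $r_0<r\le\cR$, then on
$\{\eta=\xi+v\}$ we have $r-R=\min\{r,\kappa-(\hat r-r)\}\ge\kappa/2$, so
$\alpha_0\ge\theta\kappa^2/8$; also $\beta\le hL\cR$.
\end{proof}

If $J>0$, the coupling \eqref{basic} with $\theta=J/2$ gives
\cite[Theorem 3.3]{HMW}.

\subsection{Rotationally invariant noise}
Suppose now that $\mu$ has a finite first moment and a density $m(z)$ which is a
non-increasing function of $|z|$. For $n\in[1,\infty]$, put
$m_n=m\I_{\{|z|\le n\}}$, and let $z^*=z-2\langle z,e\rangle e$. Set $\eta=\xi$ if
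$|\xi|>n$. If $|\xi|\le n$, set
\begin{equation}\label{refl}
\eta=\xi+v\ \text{ with probability }\ 1\wedge\frac{m_n(\xi+v)}{m_n(\xi)},
\qquad \eta=\xi^*\ \text{ otherwise.}
\end{equation}
For $n=\infty$ this is the reflection coupling of \cite{EM19,HMW}. The truncation
is that of \cite{MMS20}.

\begin{lemma}\label{mean}
This coupling satisfies $\Ee R=\hat r$ and $R\le r+hL\cR+2gn$.
\end{lemma}

\begin{proof}
The vector $X-Y$ is always a multiple of $e$, and the multiple is non-negative.
This is clear unless $\xi$ is reflected. Reflection requires
$m_n(\xi+v)<m_n(\xi)$, hence $|\xi+v|>|\xi|$, that is,
$2\langle\xi,e\rangle>-|v|$. The multiple is then
$\hat r+2g\langle\xi,e\rangle>\hat r-g|v|\ge0$. Consequently
$R=\hat r+g\langle\xi-\eta,e\rangle$. As $\xi$ and $\eta$ have the same law,
$\Ee R=\hat r$. Moreover $R\le\hat r+2gn$, and $\hat r\le r+hL\cR$ by
\eqref{drift}.
\end{proof}

For $n=\infty$ we have $\Pp(\eta=\xi+v)\ge J$. Translations are continuous in
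$L^1$, so $J>0$ when $\kappa/g$ is small. Theorem \ref{eulerTV} with $\theta=J$
then gives \cite[Theorem 3.8]{HMW}. The next lemma follows the argument of
\cite[Lemma 3.11]{HMW}.

\begin{lemma}\label{fluct}
There are $\varepsilon\in(0,1/4)$, $\gamma>1$ and $c^*>0$, depending only on
$\mu$, such that $\alpha_{\gamma g}\ge c^*g(\hat r\wedge\kappa)$ whenever
$\kappa\le\varepsilon g/4$, $hL\cR\le\varepsilon g/2$ and $r\le\cR$.
\end{lemma}

\begin{proof}
Let $\bar m_n(u)$ be the integral of $m_n$ over the hyperplane
$\{\langle z,e\rangle=u\}$. It does not depend on $e$, is non-decreasing in $n$,
and is non-increasing and integrable in $u>0$. Choose $\varepsilon$ with
$\bar m_1(\varepsilon)>0$. Then choose $\gamma$ so that
$t=\gamma/2-\varepsilon/4$ satisfies
$\bar m_\infty(t)\le\bar m_1(\varepsilon)/2$. Put $s=3\varepsilon/4$ and
$w=|v|\le\varepsilon/4$. Since $m_n(z+v)\le m_n(z)$ for $\langle z,e\rangle\ge0$,
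the event that $\xi$ is reflected and $s<\langle\xi,e\rangle<t$ has probability
\[
\int_s^t\big(\bar m_n(u)-\bar m_n(u+w)\big)\,du
=\int_s^{s+w}\bar m_n-\int_t^{t+w}\bar m_n\ge\tfrac12w\,\bar m_1(\varepsilon).
\]
On this event $R-r=\hat r-r+2g\langle\xi,e\rangle$ lies in
$(\varepsilon g,\gamma g)$. So we may take
$c^*=\varepsilon^2\bar m_1(\varepsilon)/4$.
\end{proof}

\begin{theorem}\label{eulerW}
Suppose that $hL\le1/2$, $\kappa\le\varepsilon g/4$, $hL\cR\le\varepsilon g/2$ and
\[
c\gamma g\le\log2,\qquad\text{where}\quad
c=\frac{2hL\cR}{c^*g((\cR/2)\wedge\kappa)}+1 .
\]
Then the coupling \eqref{refl} satisfies {\bf(B)} with this $c$ and with
$\Psi(u)=u$, $r_1=\cR$, $l_0=\gamma g$. Hence Theorem \ref{L1} applies. If
$n<\infty$, Theorem \ref{Lp} also applies, with any $l\ge hL\cR+2gn$.
\end{theorem}

\begin{proof}
By Lemma \ref{mean} and \eqref{drift}, $\beta\le hLr$ and (b3) holds. Let
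$r\le\cR$. As $\hat r\ge r/2$, Lemma \ref{fluct} gives (b1) with
$\alpha_*=c^*g((\cR/2)\wedge\kappa)/\cR$. Then
$2\beta_+\le2hLr=(c-1)\alpha_*r$ gives (b2). The bound $R\le r+l$ is in Lemma
\ref{mean}.
\end{proof}

If $g=g(h)\to0$ and $h/g\to0$ as $h\to0$, these hypotheses hold for
$\kappa=\varepsilon g/4$ and all small $h$. The case $n=\infty$ is
\cite[Theorem 3.12]{HMW}.

\begin{remark}\label{repair}
The case $n<\infty$ takes the place of \cite[Theorem 3.14]{HMW}, with a different
coupling. In \cite{HMW}, shift and reflection are both restricted to the set
$\Gamma=\{|z|\le n,\ |z+v|\le n\}$, and $\eta=\xi$ off $\Gamma$. Together they
carry $\I_\Gamma\mu$ to $\I_{\Gamma+v}\mu$. So $\eta$ has law
$\mu+(\I_{\Gamma+v}-\I_\Gamma)\mu$, which differs from $\mu$ already for Gaussian
noise. Truncating the density itself, as in \eqref{refl}, avoids this. In
addition, the parameters chosen there have $l>\cR=r_1$, so the restriction
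$r_1\ge l+1$ fails. Theorem \ref{Lp} does not need it: since $c_0\le1$, the
condition $k\ge1+4^pl/(c_0r_2)$ alone implies \eqref{T}.
\end{remark}

\section{Appendix}

\begin{lemma}
In both \eqref{basic} and \eqref{refl}, the law of $\eta$ is $\mu$.
\end{lemma}

\begin{proof}
In \eqref{basic}, the identities $\delta_{\pm v}*\mu_{\mp v}=\mu_{\pm v}$ show
that the law of $\eta$ is
\[
\tfrac12\mu_v+\tfrac12\mu_{-v}+\big(\mu-\tfrac12\mu_{-v}-\tfrac12\mu_v\big)=\mu.
\]
In \eqref{refl}, the shift contributes the density $m_n(z)\wedge m_n(z-v)$. The
mass to be reflected has density $m_n(z)-m_n(z)\wedge m_n(z+v)$. Since
$m_n(z^*)=m_n(z)$ and $v^*=-v$, its image has density
$m_n(z)-m_n(z)\wedge m_n(z-v)$. The event $\{|\xi|>n\}$ contributes $m-m_n$.
These three densities add up to $m$.
\end{proof}

\end{document}
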